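\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\car}{Char}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fps}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
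\let\wh\widehat
\let\wt\widetilde

\newtheorem{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Twisted de~Rham complexes with twistor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic function whose critical set with respect to a mixed twistor $\cD$-module is projective. The function need not be proper and the module may have irregular singularities. We show that, for large $\tau$, the Higgs complex twisted by $\tau\,df$ and the formal twisted de~Rham complex have cohomology of the same dimension, and that the Hodge-to-de~Rham spectral sequence degenerates. It follows that the theorem of Barannikov, Kontsevich and Sabbah holds for irregular mixed Hodge modules with projective critical set. We also show that degeneration can fail when $\tau$ is not large, even for a harmonic bundle on a K\"ahler surface whose Higgs complex is exact outside a projective curve.
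\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
Let $f$ be a holomorphic function on a complex manifold $X$ of dimension $n$, and let $(M,F)$ underlie a (graded polarizable) mixed Hodge module. Extending a theorem of Barannikov and Kontsevich, Sabbah proved in \cite[Th.~2]{Sa99} that
\begin{equation}\label{eq:sabbah}
\dim\bH^k\bigl(f^{-1}(0),(\Omega_X^\bullet\otimes\gr^F\!M,\gr^F\!\nabla-df\wedge)\bigr)=\dim\bH^{k-1}\bigl(f^{-1}(0),\phi_f\DR M\bigr)
\end{equation}
when $f$ is projective on the support of $M$ near $f^{-1}(0)$. His global theorem \cite[Th.~1]{Sa99} follows from this, as the appendix of that paper shows. He asked whether it suffices that the part of the critical set
\[
\crit(f,M)=\{x\in X\mid df(x)\in\car M\}
\]
lying in $f^{-1}(0)$ be projective.

\subsection{}
For $M=\cO_X$ in the algebraic setting, Ogus and Vologodsky \cite{OV07} gave a proof by reduction to positive characteristic, and Esnault, Sabbah and Yu \cite{ESY17} treated non-proper functions by means of a compactification. Sabbah and M.~Saito \cite{Sa10,SS14} computed the vanishing cycles of a regular holonomic module by a formal twisted de~Rham complex (see also \cite{Sch23}). The result closest to ours is due to Mochizuki \cite{Mo25}. He proves \eqref{eq:sabbah}, and the corresponding degeneration, when $X$ is K\"ahler, $df$ has compact zero set, and $M$ is a mixed Hodge module whose characteristic variety meets the graph of $df$ only over that set. Here we consider coefficients that need not be Hodge modules and need not be regular.

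\subsection{}\label{setting}
Let $\cR_X$ be the sheaf of rings on $X\times\CC_z$ generated by the holomorphic functions and the operators $z\partial_{x_i}$. Let $\cM$ be an $\cR_X$-module underlying a mixed twistor $\cD$-module in the sense of \cite{Mo15}, and let $\nabla$ be its $z$-connection. It interpolates between the holonomic $\cD_X$-module $M=\cM/(z-1)\cM$ and the Higgs sheaf $(M_0,\theta)=\cM/z\cM$. Mixed Hodge modules, harmonic bundles, and all semisimple holonomic $\cD$-modules on a projective manifold containing $X$ as an open subset give such objects \cite{Mo11,Mo15}. For a module $\cP$ with $z$-connection and $\tau\in\CC$, put
\[
\DR_\tau\cP=(\Omega_X^\bullet\otimes_{\cO_X}\cP,\nabla-\tau\,df\wedge),\qquad \DR=\DR_0.
\]

Let $Z$ be a compact subset of $\crit(f,M)$ which is open in $\crit(f,M)$. Let $W$ be a relatively compact open neighbourhood of $Z$ with $\overline W\cap\crit(f,M)=Z$. As in \cite{SS14}, set $M\lau u=\cO_X\fps u[u^{-1}]\otimes_{\cO_X}M$, and let
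\[
\mu_k=\dim_{\CC\lau u}\bH^k\bigl(Z,(\Omega_X^\bullet\otimes M\lau u,\nabla-u^{-1}df\wedge)\bigr).
\]
This number is finite and involves only the $\cD_X$-module $M$.

\begin{theo}\label{th1}
Assume that
\begin{enumerate}
\item[(a)] $Z$ is projective, or more generally Moishezon; or that
\item[(b)] $M$ is regular and $Z$ belongs to Fujiki's class $\cC$.
\end{enumerate}
Then there is $\tau_0>0$ such that, for all $|\tau|\geq\tau_0$, $k\in\ZZ$ and $\ell\geq1$,
\begin{align}
\dim\bH^k\bigl(W,(\Omega_X^\bullet\otimes M_0,\theta-\tau\,df\wedge)\bigr)&=\mu_k,\label{eq:dim}\\
\dim\bH^k\bigl(W,\DR_\tau(\cM/z^\ell\cM)\bigr)&=\ell\mu_k.\label{eq:deg}
\end{align}
If $M$ is regular and $f$ vanishes on $Z$, then $\mu_k=\dim\bH^{k-1}(Z,\phi_f\DR M)$.
\end{theo}

Equality \eqref{eq:deg} says that the spectral sequence of the $z$-adic filtration (the Hodge-to-de~Rham spectral sequence) degenerates at $E_1$. Equivalently, the modules $\varprojlim_\ell\bH^k(W,\DR_\tau(\cM/z^\ell\cM))$ are free over $\CC\fps z$, of rank $\mu_k$.

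\subsection{Remark}
The cohomology of the complex in \eqref{eq:dim} is supported where the graph of $\tau\,df$ meets the support of $M_0$ in $T^*X$. In general this set moves with $\tau$, and only approaches $Z$ as $\tau\to\infty$. For $M=\cO(*0)e^{1/x}$ and $f=x$ on a disc, one has $Z=\{0\}$ and $\mu_1=2$, and the set in question is $\{\tau x^2=-1\}$. This is why $W$ appears in the statement.

\subsection{}
For smooth coefficients one obtains a local form of Simpson's comparison between Dolbeault and de~Rham cohomology \cite{Si92}, which is the case $f=0$, $Z=X$.

\begin{cor}
Let $(E,\theta)$ be a harmonic bundle on $X$, with local system $\mathbb{L}$. Let $Z\subset f^{-1}(0)$ be a connected component of $\{df=0\}$ which is compact and of class $\cC$. Then, for $|\tau|$ large,
\[
\dim\bH^k\bigl(W,(\Omega_X^\bullet\otimes E,\theta-\tau\,df\wedge)\bigr)=\dim\bH^{k-1}(Z,\phi_f\mathbb{L}).
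\]
\end{cor}

\subsection{}
For a mixed Hodge module, $\cM$ is the analytified Rees module of $(M,F)$ \cite[\S13.5]{Mo15}, and its grading makes all $\tau\neq0$ equivalent. So Sabbah's question has a positive answer.

\begin{cor}
Equality \eqref{eq:sabbah} holds as soon as $f^{-1}(0)\cap\crit(f,M)$ is projective, or compact of class $\cC$.
\end{cor}

\subsection{}
Sabbah's irregular mixed Hodge modules \cite{Sa18} form an intermediate class, which contains the twist of any mixed Hodge module by the exponential of a meromorphic function. Their underlying $\cD$-modules carry good filtrations $F^{\rm irr}_{\alpha+\bullet}$, for $\alpha\in[0,1)$. For these we get a statement of the original form, with no parameter.

\begin{theo}\label{th2}
Let $M$ underlie an irregular mixed Hodge module, and let $F=F^{\rm irr}_{\alpha+\bullet}$. If $Z$ is Moishezon, then for all $k$
\[
\dim\bH^k\bigl(Z,(\Omega_X^\bullet\otimes\gr^F\!M,\gr^F\!\nabla-df\wedge)\bigr)=\mu_k.
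\]
\end{theo}

\subsection{}
The twist of $\cM$ by $e^{-\tau f/z}$ is again a twistor module. One might therefore hope for a simpler statement than theorem~\ref{th1}: that the spectral sequence degenerates for every twistor module whose Higgs complex is exact outside a projective subvariety. This is true if the module extends to a projective manifold, since the cohomology in question is then a direct summand of the global one. It is false in general.

\begin{theo}\label{th3}
There exist a K\"ahler surface $Y$, a smooth projective curve $S\subset Y$ and a harmonic bundle $(E,\theta)$ of rank two on $Y$, with $\cR_Y$-module $\cE$, such that $(\Omega_Y^\bullet\otimes E,\theta)$ is exact outside $S$ and the map
\[
\bH^1\bigl(Y,\DR(\cE/z^3\cE)\bigr)\longrightarrow\bH^1\bigl(Y,(\Omega_Y^\bullet\otimes E,\theta)\bigr)\simeq\CC
\]
is zero.
\end{theo}

\subsection{}
To prove theorem~\ref{th1} we regard $u=1/\tau$ as a new coordinate. At $z=1$ and at $z=0$ alike, we compute the rank of the twisted cohomology from Deligne's irregular nearby cycles \cite{De07,Sa09} along $u=0$, in the manner of a stationary phase formula. These nearby cycles are twistor modules supported on $Z$, so Mochizuki's direct image theorems apply to them although $f$ is not proper. The lattice of \S\ref{brieskorn} is adapted from \cite{Sa99}, and that of \S\ref{regular} from M.~Saito's microlocal $V$-filtration \cite{Sai94}. Theorem~\ref{th3} rests on the fact, familiar from the work of Gaiotto, Moore and Neitzke \cite{GMN13}, that the WKB expansion of a harmonic bundle need not be that of a harmonic line bundle on its spectral curve.

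\section{Proof of theorem \ref{th1}}

We shrink $X$ around $\overline W$ whenever needed, and in particular assume that $\crit(f,M)=Z$. Let $(c,\ell)$ be either $(1,1)$, or $(0,\ell)$ with $\ell\geq1$. Put
\[
\Bbbk=\CC[z]/(z-c)^\ell,\qquad P=\cM/(z-c)^\ell\cM,
\]
\[
G^k=G^k_{c,\ell}=\bH^k\bigl(Z,(\Omega_X^\bullet\otimes P\lau u,\nabla-u^{-1}df\wedge)\bigr).
\]
Thus $\mu_k=\dim G^k_{1,1}$.

Let $e\geq1$ and $u=v^e$. The letter $\varphi$ will always denote an element of $v^{-1}\CC[v^{-1}]$ with a pole of order at most $e$. Let $\cO'$ be the sheaf-theoretic restriction of $\cO_{X\times\CC_v}$ to $X\times\{0\}$. Let $\cB$ be the reduction modulo $(z-c)^\ell$ of the ring $\cO'[z]\langle z\partial_{x_1},\dots,z\partial_{x_n},\vartheta\rangle$, where $\vartheta=zv\partial_v$. It is filtered by the order, and $\gr\cB=(\cO'\otimes\Bbbk)[\xi_1,\dots,\xi_n,\vartheta]$. We write $N_\varphi$ for $\cO'[v^{-1}]\otimes_{\cO_X}P$ twisted by $\exp((\varphi-fv^{-e})/z)$. This means that $z\partial_{x_i}$ and $\vartheta$ act as
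\begin{equation}\label{eq:action}
z\partial_{x_i}-v^{-e}\frac{\partial f}{\partial x_i}\qquad\text{and}\qquad zv\partial_v+efv^{-e}+v\varphi'(v).
\end{equation}
A \emph{$V$-lattice} is a locally finitely generated $\cB$-submodule $U\subset N_\varphi$, defined near $Z$, such that $U[v^{-1}]=N_\varphi$. De~Rham complexes are always taken in the direction of $X$ only, so $v$ and $\vartheta$ act on them.

The main step is the following statement, which uses no Hodge theory.

\begin{prop}
The spaces $G^k$ have finite dimension over $\CC\lau u$, and the following hold.
\begin{enumerate}
\item[(i)] Outside $Z$, every $V$-lattice is equal to $N_\varphi$.
\item[(ii)] If $e$ is sufficiently divisible, there are integers $\nu_k(\varphi)\geq0$ with $\sum_\varphi\nu_k(\varphi)=\dim G^k$ such that
\[
\lim_{r\to\infty}\frac1r\dim_\CC\bH^k\bigl(Z,\DR(U/v^rU)\bigr)=\nu_k(\varphi)
\]
for every $V$-lattice $U\subset N_\varphi$ for which $\bH^*(Z,\DR(U/vU))$ has finite dimension.
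\end{enumerate}
\end{prop}

We prove it in \S\ref{proofprop}, after deducing the theorem.

\subsection{The Brieskorn lattice}\label{brieskorn}
Recall from \cite{Mo15} that $\cM$ is strict (it has no $\cO_{\CC_z}$-torsion), good and holonomic, and that its dual is again a single strict module \cite[Chap.~13]{Mo15}. In particular $P$ has a good filtration $F$ near $\overline W$. We put $\car P=\operatorname{Supp}\gr^F\!P$.

\begin{lem}\label{lemchar}
One has $\car M_0=\car M$. Hence $\car P=\car M$.
\end{lem}

\begin{proof}
By holonomicity, the characteristic variety of $\cM$ lies in $\Lambda\times\CC_z$ with $\Lambda$ Lagrangian, and its characteristic cycle has the form $\sum m_j[\Lambda_j\times\CC_z]$. By strictness, $M$ and $M_0$ both have $\sum m_j[\Lambda_j]$ as their $n$-dimensional characteristic cycle. It remains to see that both varieties have pure dimension $n$. This is classical for $M$. The property of the dual shows that $M_0$ is Cohen--Macaulay of codimension $n$ over $\gr\cD_X$. So its support has pure dimension $n$, and so has the asymptotic cone of this support, which is $\car M_0$.
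\end{proof}

The sheaf $\cO_X\fps v$ is flat over $\cO'$. For an $\cO'$-module $K$ we put $\wh K=\cO_X\fps v\otimes_{\cO'}K$.

\begin{lem}\label{lemfin}
Let $K$ be a bounded complex of coherent $\cO'$-modules without $v$-torsion, defined near $Z$, whose differentials are differential operators in the direction of $X$. If $K/vK$ is exact outside $Z$, then the $\CC\fps v$-modules $\bH^k(Z,\wh K)$ are finitely generated.
\end{lem}

\begin{proof}
Take two finite Stein coverings of neighbourhoods of $Z$, one relatively compact in the other. The restriction map between the \v Cech complexes of $K/vK$ is compact, and it is a quasi-isomorphism. By Schwartz's theorem, $\bH^*(Z,K/vK)$ has finite dimension. By Cartan's theorem~B, $\wh K=\bR\varprojlim K/v^rK$. Hence $\wh K$ is exact outside $Z$, and $\bR\Gamma(Z,\wh K)=\bR\varprojlim\bR\Gamma(Z,K/v^rK)$. This is a derived complete complex whose reduction modulo $v$ has finite-dimensional cohomology, so its cohomology is finitely generated.
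\end{proof}

The complex $\gr^F\DR P$ is the Koszul complex of $\xi_1,\dots,\xi_n$ on $\gr^F\!P$, so its cohomology is $\cO_X$-coherent. Thus there is $p$ such that $\gr_q^F\DR P=\Omega_X^\bullet\otimes\gr^F_{q+\bullet}P$ is exact near $\overline W$ for all $q>p$. Define a complex of coherent sheaves on $X\times\CC_u$ by
\[
L^i=\Omega_X^i\otimes\sum_{j\leq p+i}u^{j-i}\,\cO_{X\times\CC}\otimes_{\cO_X}F_jP,
\]
with differential $\nabla-u^{-1}df\wedge$. It has the following properties.
\begin{enumerate}
\item[(L1)] The inclusion of $L[u^{-1}]$ in $(\Omega_X^\bullet\otimes\cO_{X\times\CC}[u^{-1}]\otimes P,\nabla-u^{-1}df\wedge)$ is a quasi-isomorphism. This remains true after tensoring with $\cO_X\fps u$.
\item[(L2)] The complex $L/uL$ is $\cO_X$-linear and exact outside $Z$.
\item[(L3)] $L$ is stable under $zu^2\partial_u+f$.
\end{enumerate}
Indeed, the quotient in (L1) has an exhaustive filtration whose graded pieces are flat extensions of the complexes $\gr^F_q\DR P$, $q>p$. For the same reason $L/uL=\Omega_X^\bullet\otimes\bigoplus_{j\leq p+\bullet}\gr_j^F\!P$ is quasi-isomorphic to $(\Omega_X^\bullet\otimes\gr^F\!P,\gr^F\!\nabla-df\wedge)$. The latter is the Koszul complex of the $\xi_i-\partial f/\partial x_i$, whence (L2) by lemma~\ref{lemchar}. Property (L3) is clear.

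Cohomology on the compact set $Z$ commutes with direct limits, so $G^k=\bH^k(Z,\wh L)[u^{-1}]$. By lemma~\ref{lemfin}, $G^k$ has finite dimension, it contains a $\CC\fps u$-lattice stable under $zu^2\partial_u+f$, and
\begin{equation}\label{eq:rank}
\dim G^k=\lim_{r\to\infty}\frac1r\dim_\CC\bH^k(W,L/u^rL).
\end{equation}

\subsection{The regular case}\label{regular}
Assume that $M$ is regular, and take $(c,\ell)=(1,1)$. As $\car M$ is conic and isotropic, $f$ is locally constant on $Z$. Changing $f$ near $Z$ by a locally constant function, we assume that $f$ vanishes on $Z$.

\begin{lem}\label{lemreg}
For every $V$-lattice $U\subset N_\varphi$, the $\cD_X$-module $U/vU$ is regular holonomic. Moreover, $\mu_k=\dim\bH^{k-1}(Z,\phi_f\DR M)$.
\end{lem}

\begin{proof}
Let $M[\partial_t]$ be the direct image of $M$ by the graph embedding of $f$. Let $V_\bullet$ be its Kashiwara--Malgrange filtration, indexed by $\ZZ$ so that the eigenvalues of $\partial_tt$ on $\gr_0^V$ have real part in $[0,1)$. We use the following classical facts \cite{KK81,Ka83}. The map $\partial_t:\gr^V_j\to\gr^V_{j+1}$ is bijective for $j\geq0$. By regularity, $V_0$ is $\cD_X$-coherent near $f^{-1}(0)$, the module $\Phi=\gr_0^V$ is regular holonomic, and $\DR\Phi\simeq\phi_f\DR M[-1]$.

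Embed $M[\partial_t]$ in $M[u,u^{-1}]$ by $\partial_t=u^{-1}$, so that $\partial_tt=u\partial_u+f/u$. Put $T=\sum_{j\geq0}u^jV_0$. This is a locally finitely generated $\cD_X[u]$-module, stable under $\partial_tt$, and $T[u^{-1}]=M[u,u^{-1}]$.

We claim that $V_0\cap uT=V_{-1}$. One has $V_{-1}=u\partial_tV_{-1}\subset uV_0$. Conversely, if $m=\sum_{j=1}^au^jm_j$ with $m,m_j\in V_0$, then $\partial_t^am\in V_{a-1}$, so $m\in V_{-1}$. Thus $T/uT=\Phi$. The eigenvalues of $\partial_tt$ on $u^jT/u^{j+1}T$ have real part in $[j,j+1)$. Hence $T/u^rT\simeq\Phi^{\oplus r}$ as a $\cD_X$-module.

Let first $\varphi=0$. Then $U_0=\cO'\otimes_{\cO_X[u]}T$ is a $V$-lattice, and $U_0/v^{er}U_0\simeq\Phi^{\oplus er}$. So $\nu_k(0)=\dim\bH^k(Z,\DR\Phi)$. Any other $V$-lattice $U$ lies locally between $v^aU_0$ and $v^{-a}U_0$ for some $a$, so $U/vU$ is regular holonomic.

Let now $\varphi\neq0$. Take local generators $m_i$ of $U_0$ over $\cO'\langle\partial_x\rangle$, and let $U'\supset U_0$ be the $\cB$-submodule of $N_\varphi$ that they generate. By \eqref{eq:action}, $v\varphi'm_i\in\vartheta m_i+U_0\subset U'$. Hence $v^{-1}m_i\in U'$, so $U'=v^{-1}U'=N_\varphi$, and $N_\varphi$ is finitely generated. For any $V$-lattice $U$, the increasing union $N_\varphi=\bigcup v^{-a}U$ is then locally stationary, which forces $U=N_\varphi$. So $U/vU=0$ and $\nu_k(\varphi)=0$. The proposition now gives $\mu_k=\nu_k(0)$.
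\end{proof}

\subsection{Twistor modules supported on $Z$}
Assumptions (a) and (b) enter only through the next lemma. Let $\mathrm{pr}:X\times\CC_z\to\CC_z$ be the projection.

\begin{lem}\label{lemstrict}
Let $\cP$ underlie a mixed twistor $\cD$-module $\cT$ supported on $Z$. Assume that $Z$ is Moishezon, or that $Z$ is of class $\cC$ and $\cP/(z-1)\cP$ is regular. Then the sheaves $\bR^k\mathrm{pr}_*\DR\cP$ are locally free of finite rank.
\end{lem}

\begin{proof}
This is a standard consequence of the direct image theorems. Write $H^k(X,\cT)$ for the direct images to a point, in the abelian category of $\cR$-triples \cite{Sa05}.

Suppose first that $\cT$ is polarizable and pure of weight $w$, with strict support $Z'\subset Z$. By the theorems of Moishezon, Hironaka and Varouchas \cite{Va89}, there is a projective modification $\pi:Y\to Z'$ with $Y$ smooth, and projective in the first case, K\"ahler in the second. By \cite[Chap.~19]{Mo11}, $\cT$ corresponds to a wild harmonic bundle on a Zariski open subset of $Z'$, which is tame in the second case. Its pull-back defines a polarizable pure module $\cT_Y$ of weight $w$, and $\cT$ is a direct summand of $\cH^0\pi_\dagger\cT_Y$. The triple $H^k(Y,\cT_Y)$ is a pure twistor structure of weight $w+k$, by \cite[Chap.~18]{Mo11} in the projective case and by \cite{Mo22} in the tame K\"ahler case. The relative hard Lefschetz theorem holds for $\pi$ \cite[Chap.~18]{Mo11}. So the Leray spectral sequence degenerates, and the Leray filtration splits by Deligne's construction, which is valid in any abelian category \cite{De94,dC13}. Thus $H^k(X,\cT)$ is a direct summand of $H^k(Y,\cT_Y)$, and is pure of weight $w+k$.

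In general, consider the spectral sequence of the weight filtration. Its terms $E_1$ are pure and $d_1$ preserves the weight, so the terms $E_2$ are pure. The later differentials go to terms of lower weight, and therefore vanish. So $H^k(X,\cT)$ is a successive extension of pure twistor structures, and its underlying sheaves are locally free.
\end{proof}

\subsection{Comparison of $z=0$ with $z=1$}\label{formal}
We show that
\begin{equation}\label{eq:formal}
\dim G^k_{0,\ell}=\ell\mu_k.
\end{equation}
Choose $e$ sufficiently divisible for both $(1,1)$ and $(0,\ell)$. Let $\cN_\varphi$ be the pull-back of $\cM$ to $X\times\CC_v$, with $v$ inverted, twisted by $\exp((\varphi-fv^{-e})/z)$. Its reduction modulo $(z-c)^\ell$, restricted to $v=0$, is $N_\varphi$. By \cite[Prop.~11.3.3]{Mo15} (see also \cite[\S3]{SY15}), $\cN_\varphi$ is obtained from a mixed twistor $\cD$-module on $X\times\CC_v$ by inverting $v$. It is therefore strictly specializable along $v=0$, and near $Z$ we have the following data \cite[Chap.~2 and~7]{Mo15}.
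\begin{enumerate}
\item[(S1)] For $\kappa=(a,\alpha)\in\RR\times\CC$, there is a nearby cycle module $\psi_\kappa$, which underlies a mixed twistor $\cD$-module on $X$. Multiplication by $v$ identifies $\psi_{(a,\alpha)}$ with $\psi_{(a-1,\alpha)}$. The operator $\vartheta+z-\mathfrak e_\kappa(z)$ is nilpotent on $\psi_\kappa$, where $\mathfrak e_\kappa(z)=\alpha-az-\overline\alpha z^2$.
\item[(S2)] Near $z=c$, a step $\cV$ of the $V$-filtration of $\cN_\varphi$ is coherent over the ring generated by the functions, the $z\partial_{x_i}$ and $\vartheta$, and $\cV[v^{-1}]=\cN_\varphi$. The quotient $\cV/v\cV$ has a finite filtration whose graded pieces are the nonzero $\psi_\kappa$, for $\kappa$ in a set of representatives of $(\RR/\ZZ)\times\CC$. This set depends on $c$.
\end{enumerate}

The modules $\psi_\kappa$ are strict, hence so is $\cN_\varphi/\cV$. Therefore $U=\cV/(z-c)^\ell\cV$ is a $V$-lattice of $N_\varphi$. Take $c=1$ for a moment. By part (i) of the proposition, $\psi_\kappa/(z-1)\psi_\kappa$ vanishes outside $Z$. A mixed twistor $\cD$-module vanishes where its underlying $\cD$-module does, so $\psi_\kappa$ is supported on $Z$. In case (b), $\psi_\kappa/(z-1)\psi_\kappa$ is regular by lemma~\ref{lemreg}. So lemma~\ref{lemstrict} applies to $\psi_\kappa$ in both cases. Put
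\[
d_k(\varphi)=\sum_{\kappa\in(\RR/\ZZ)\times\CC}\rk\bR^k\mathrm{pr}_*\DR\psi_\kappa .
\]
This number does not involve $c$ or $\ell$.

We claim that $\bH^k(Z\times\{c\},\DR(\cV/v^r\cV))$ is free over $\CC\{z-c\}$, of rank $r\,d_k(\varphi)$. The module $\cV/v^r\cV$ has a finite filtration with graded pieces $\psi_\kappa$, in which the $\kappa$ are pairwise distinct and each class modulo $\ZZ$ occurs $r$ times. We argue by induction along this filtration. A connecting morphism commutes with $\vartheta$. Its source is killed by a power of $\vartheta+z-\mathfrak e_\kappa$. Its target is free by induction, and is killed by a product of operators $\vartheta+z-\mathfrak e_{\kappa'}$ with $\kappa'\neq\kappa$. Its image is thus killed by a product of nonzero polynomials $\mathfrak e_\kappa-\mathfrak e_{\kappa'}$, and so is zero. This proves the claim.

Since $\cV/v^r\cV$ is strict, reduction modulo $(z-c)^\ell$ gives
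\[
\dim_\CC\bH^k\bigl(Z,\DR(U/v^rU)\bigr)=\ell\,r\,d_k(\varphi).
\]
By the proposition, $\dim G^k_{c,\ell}=\ell\sum_\varphi d_k(\varphi)$. Applying this to $(1,1)$ and to $(0,\ell)$ gives \eqref{eq:formal}.

\subsection{End of the proof}
It remains to give $u$ numerical values, uniformly in $\ell$. Take $c=0$ and write $L_\ell$ for the complex $L$. Over $u\neq0$ it is quasi-isomorphic to
\[
K_\ell=\bigl(\Omega_X^\bullet\otimes\cO_{X\times\CC^*}\otimes_{\cO_X}\cM/z^\ell\cM,\ \nabla-u^{-1}df\wedge\bigr).
\]
The complex $L_1$ is $\cO$-linear. By (L2) and Nakayama's lemma, it is exact near $\partial W\times\{0\}$. So there is a disc $\Delta$ centred at $0$ such that $q:W\times\Delta\to\Delta$ is proper on the support of its cohomology. By (L1) and (L2), the same disc works for every good filtration of $M_0$.

For $p$ large, the $z$-adic filtration of $\cM/z^\ell\cM$ induces a finite filtration of $L_\ell$. Its graded pieces are the complexes $L_1$ attached to the induced good filtrations of $M_0$. By Grauert's theorem, $\cG_\ell^k=\bR^kq_*L_\ell$ is coherent on $\Delta$. By \eqref{eq:rank} and \eqref{eq:formal}, its generic rank is $\ell\mu_k$.

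Shrink $\Delta$ so that all the $\cG_1^k$ are locally free on $\Delta^*=\Delta\setminus\{0\}$. Over $\Delta^*$, consider the long exact sequence of
\[
0\longrightarrow K_1\longrightarrow K_\ell\longrightarrow K_{\ell-1}\longrightarrow0.
\]
As the ranks add up in every degree, the connecting maps $\cG^k_{\ell-1}\to\cG_1^{k+1}$ vanish generically. They therefore vanish on $\Delta^*$. By induction, every $\cG_\ell^k$ is locally free on $\Delta^*$. Restricting to $u=1/\tau\in\Delta^*$ gives \eqref{eq:deg}, and \eqref{eq:dim} is the case $\ell=1$. The last assertion of the theorem is part of lemma~\ref{lemreg}.\qed

\subsection{Proof of the proposition}\label{proofprop}
We have seen in \S\ref{brieskorn} that $G^k$ has finite dimension.

\smallskip\noindent\emph{Step 1: points outside $Z$.}
Put $F'_jN_\varphi=\sum_{a\geq0}v^{-ea}\cO'\otimes F_{j-a}P$. By \eqref{eq:action} and the bound on the pole of $\varphi$, this exhaustive filtration is compatible with that of $\cB$. The module $\gr^{F'}\!N_\varphi$ is a quotient of $(\cO'\otimes\gr^F\!P)[y]$, where $y$ is the class of $v^{-e}$. The symbol $\xi_i\in\gr\cB$ acts on it as $\xi_i^P-y\,\partial f/\partial x_i$, where $\xi_i^P$ denotes the action on $\gr^F\!P$.

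Near $x\notin Z$, some homogeneous symbol killing $\gr^F\!P$ does not vanish at $df(x)$. So $y$ is nilpotent on $\gr^{F'}\!N_\varphi/(\xi)$, and this quotient is finitely generated over $\cO'$. Hence $\gr^{F'}\!N_\varphi$ is finitely generated over $\cO'[\xi]$ near $x$. In particular $N_\varphi$ is finitely generated over $\cB$. As in lemma~\ref{lemreg}, every $V$-lattice is then equal to $N_\varphi$ near $x$, which is (i). We also see that, outside $Z$, the characteristic variety of the $\cB$-module $N_\varphi$ meets $\{\xi=0\}$ only in $\{\vartheta=0\}$.

\smallskip\noindent\emph{Step 2: finiteness.}
Let $U$ be a $V$-lattice. We show that $Q^k=\bH^k(Z,\DR\wh U)$ is finitely generated over the Noetherian ring $\DD=\Bbbk\fps v\langle\vartheta\rangle$.

For $j$ large, the coherent $\cO'$-module $U\cap F'_jN_\varphi$ generates $U$ near $Z$. So $U$ has a good filtration $F$ near $Z$. Let $C_p=\Omega_X^\bullet\otimes F_{p+\bullet}U\subset\DR U$. The complex $\bigoplus_pC_p/C_{p-1}$ is the Koszul complex of $\xi$ on $\gr^F\!U$. Its cohomology sheaves are coherent graded $\cO'[\vartheta]$-modules. Hence there is $p_0$ such that, on a neighbourhood of $Z$,
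\begin{equation}\label{eq:theta}
\vartheta:C_p/C_{p-1}\longrightarrow C_{p+1}/C_p\quad\text{is a quasi-isomorphism for all }p\geq p_0.
\end{equation}
By flatness, the same holds for the complexes $\wh C_p$.

Outside $Z$, step~1 shows that $\vartheta$ is locally nilpotent on these cohomology sheaves, since the characteristic variety does not depend on the good filtration. So $C_p/C_{p-1}$ is exact there for $p\geq p_0$, and $C_p\to\DR U=\DR N_\varphi$ is a quasi-isomorphism. As $v$ is invertible on $N_\varphi$, the complex $C_p/vC_p$ is exact outside $Z$. By lemma~\ref{lemfin}, $\bH^*(Z,\wh C_p)$ is finitely generated over $\CC\fps v$ for $p\geq p_0$.

Fix such a $p$. With tensor products over $\Bbbk\fps v$, consider the $\DD$-linear sequence
\[
\DD\otimes\wh C_p\longrightarrow\DD\otimes\wh C_{p+1}\longrightarrow\DR\wh U,
\]
where the first map is $D\otimes m\mapsto D\vartheta\otimes m-D\otimes\vartheta m$ and the second is the action. For $j\geq0$, filter its terms by $F_{j-1}\DD\otimes\wh C_p$, $F_j\DD\otimes\wh C_{p+1}$ and $\wh C_{p+1+j}$. In degree $j=0$ we get the identity of $\wh C_{p+1}$. In degree $j\geq1$ we get
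\[
\wh C_p\hookrightarrow\wh C_{p+1}\xrightarrow{\ \vartheta^j\ }\wh C_{p+1+j}/\wh C_{p+j}.
\]
By \eqref{eq:theta}, $\DR\wh U$ is therefore quasi-isomorphic to the cone of the first map. Since $\DD$ is free over $\Bbbk\fps v$ and $Z$ is compact, we obtain an exact sequence
\[
\DD\otimes\bH^k(Z,\wh C_{p+1})\longrightarrow Q^k\longrightarrow\DD\otimes\bH^{k+1}(Z,\wh C_p).
\]
Thus $Q^k$ is finitely generated over $\DD$.

\smallskip\noindent\emph{Step 3: the numbers $\nu_k(\varphi)$.}
Let $\vartheta_0=zv\partial_v+efv^{-e}$ act on $\CC\lau v\otimes_{\CC\lau u}G^k$. For $e$ sufficiently divisible, this space has a complete flag stable under $z$ and $\vartheta_0$. If $c=1$, this follows from the Levelt--Turrittin theorem. If $c=0$, the operator $zu\partial_u+f/u$ is $\CC\lau u$-linear on each $z^iG^k/z^{i+1}G^k$, and one applies Puiseux's theorem.

Write the quotients of the flag as $\CC\lau v\epsilon_j$, with $\vartheta_0\epsilon_j=a_j\epsilon_j$. By \S\ref{brieskorn}, $v^e\vartheta_0$ preserves a $\CC\fps v$-lattice, so $a_j$ has a pole of order at most $e$. For each $j$ there is thus exactly one $\varphi$ such that $a_j+v\varphi'$ has no pole. Let $\nu_k(\varphi)$ be the number of indices $j$ corresponding to $\varphi$. Then $\sum_\varphi\nu_k(\varphi)=\dim G^k$.

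\smallskip\noindent\emph{Step 4: the limit.}
Assume that $\bH^*(Z,\DR(U/vU))$ has finite dimension. Since $\wh U/v^r\wh U=U/v^rU$, there are exact sequences of finite-dimensional spaces
\[
0\longrightarrow Q^k/v^rQ^k\longrightarrow\bH^k\bigl(Z,\DR(U/v^rU)\bigr)\longrightarrow\ker(v^r|Q^{k+1})\longrightarrow0.
\]
The kernels $\ker(v^r|Q^k)$ form an increasing sequence of $\DD$-submodules, which is stationary by step~2. So the $v$-power torsion of every $Q^k$ has finite dimension. Up to a bounded error, the middle term has therefore the dimension of $Q/v^rQ$, where $Q$ is the image of $Q^k$ in
\[
Q^k[v^{-1}]=\CC\lau v\otimes G^k,\qquad\text{on which }\vartheta=\vartheta_0+v\varphi'.
\]
The flag of step~3 induces a filtration of $Q$ whose quotients are nonzero finitely generated $\DD$-submodules $Q_j\subset\CC\lau v\epsilon_j$. If $a_j+v\varphi'$ has no pole, then $Q_j$ is a $\CC\fps v$-lattice, and $\dim Q_j/v^rQ_j=r$. Otherwise $Q_j=\CC\lau v\epsilon_j$, and $Q_j/v^rQ_j=0$. As the $Q_j$ have no $v$-torsion, $\dim Q/v^rQ=r\,\nu_k(\varphi)$. This proves (ii).\qed

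\section{Proof of theorem \ref{th2}}

\subsection{Rescaling}
We use the following properties of the module $\cM$ underlying an irregular mixed Hodge module. They are part of the definitions in \cite[Chap.~2]{Sa18}. The \emph{rescaled module} is the pull-back of $\cM$ by $(x,s,z)\mapsto(x,z/s)$, with $z$-connection $s\nabla$ in the direction of $X$. It extends to a mixed twistor $\cD$-module on $X\times\CC_s$, localized along $s=0$. Its $V$-filtration $\cV_\bullet$ along $s=0$ is indexed by $\RR$ and satisfies:
\begin{itemize}
\item $s\cV_\beta=\cV_{\beta-1}$, and $zs\partial_s+\beta z$ is nilpotent on $\gr^{\cV}_\beta$, which underlies a mixed twistor $\cD$-module on $X$;
\item $\cV_\beta$ is coherent over the ring generated by the functions and the $z\partial_{x_i}$;
\item $\cV_\alpha/(s-z)\cV_\alpha$ is the analytified Rees module of $(M,F^{\rm irr}_{\alpha+\bullet})$.
\end{itemize}
Put $\cV=\cV_\alpha$, so that $\cV/(s,z)\cV=\gr^F\!M$. Let $h_k$ be the left-hand side in theorem~\ref{th2}. By the grading, $h_k=\dim\bH^k(W,\DR_\tau\gr^F\!M)$ for every $\tau\neq0$.

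\subsection{Thickenings of $s=0$}
The Higgs sheaf of each $\gr^\cV_\beta$ is a subquotient of $\gr^F\!M$. By lemma~\ref{lemchar}, the critical set of $f$ with respect to $\gr^\cV_\beta$ meets $\overline W$ in a closed analytic subset of $Z$. So theorem~\ref{th1} applies to these modules. Near $\overline W$ there are finitely many of them up to isomorphism, and we fix $\tau$ large enough for all of them.

For a finite successive extension $\cP$ of such modules, put
\[
\wh H^k(\cP)=\varprojlim_\ell\bH^k\bigl(W,\DR_\tau(\cP/z^\ell\cP)\bigr).
\]
The terms of the limit have finite dimension, so short exact sequences of such modules give long exact sequences. The $\CC\fps z$-modules $\wh H^k(\gr^\cV_\beta)$ are free by theorem~\ref{th1}. The eigenvalue argument of \S\ref{formal}, applied to $zs\partial_s$, shows that $\wh H^k(\cV/s^r\cV)$ is free, of rank $r\rk\wh H^k(\cV/s\cV)$. Reducing modulo $z$, we get
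\begin{equation}\label{eq:thick}
\dim\bH^k\bigl(W,\DR_\tau(\cV/(s^r,z)\cV)\bigr)=r\,h_k.
\end{equation}

\subsection{End of the proof}
The complex $K=\DR_\tau(\cV/z\cV)$ on $X\times\CC_s$ is a Koszul complex with $\cO$-coherent cohomology. Its terms have no $s$-torsion, because $\cV/s\cV$ is strict, and $K/sK$ is exact outside $Z$. By Nakayama's lemma, the support of its cohomology in $W\times\Delta$ is proper over a small disc $\Delta$. By Grauert's theorem, its direct images on $\Delta$ are coherent. By \eqref{eq:thick}, the $k$-th one has generic rank $h_k$.

On the other hand, the restriction of $K$ to a value $s\neq0$ is $(\Omega_X^\bullet\otimes M_0,s\theta-\tau\,df\wedge)$, which is isomorphic to $\DR_{\tau/s}M_0$. For $s$ small, its $k$-th hypercohomology on $W$ has dimension $\mu_k$ by theorem~\ref{th1}. Hence $h_k=\mu_k$.\qed

\section{Proof of theorem \ref{th3}}

\subsection{A harmonic bundle on a curve}
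Let $C$ be a compact Riemann surface of genus $g\geq2$. For a holomorphic $1$-form $\alpha$, write $|\alpha|^2=i\,\alpha\wedge\overline\alpha$. Choose holomorphic $1$-forms $\alpha,\beta$ such that $\alpha\beta$ has $4g-4$ simple zeros, and scale them so that
\begin{equation}\label{eq:small}
\int_C\bigl(|\alpha|^2+|\beta|^2\bigr)<\frac{\pi(g-1)}3.
\end{equation}
Let $E_C=\cO e_1\oplus\cO e_2$, with $\theta_Ce_1=\beta e_2$ and $\theta_Ce_2=\alpha e_1$. This Higgs bundle has no invariant line subbundle, so it has a unique harmonic metric $h$ of determinant one \cite{Hi87}. The matrix $\operatorname{diag}(1,-1)$ conjugates $\theta_C$ to $-\theta_C$, so by uniqueness $h=\operatorname{diag}(e^\rho,e^{-\rho})$. Hitchin's equation reads
\[
i\,\partial\overline\partial\rho=e^{2\rho}|\alpha|^2-e^{-2\rho}|\beta|^2.
\]
The convex function $J(t)=\int_C(e^{2t\rho}|\alpha|^2+e^{-2t\rho}|\beta|^2)$ satisfies $J'(1)=2\int_C\rho\,i\partial\overline\partial\rho\leq0$. Hence
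\begin{equation}\label{eq:energy}
J(1)\leq J(0)<\pi(g-1)/3.
\end{equation}

Let $p:S\to C$ be the spectral double cover, and let $\omega$ be its tautological $1$-form, so that $\omega^2=\alpha\beta$. Let $R$ be the set of the $4g-4$ ramification points. Near each of them there are coordinates $x$ on $S$ and $w=x^2$ on $C$ with $\omega=x\,dw=2x^2dx$, and $\omega$ has no zero outside $R$. The function $\gamma=\omega/\beta=\alpha/\omega$ has a simple zero or pole at each point of $R$, and no other.

On $S\setminus R$, the vectors $e_\pm=\gamma^{1/2}e_1\pm\gamma^{-1/2}e_2$ are defined up to a common sign. With $s=\rho+\log|\gamma|$, a direct computation gives
\begin{equation}\label{eq:frame}
\theta_Ce_\pm=\pm\omega\,e_\pm,\qquad\partial_he_\pm=\partial s\;e_\mp,\qquad\theta_C^\dagger e_+=\overline\omega\,(\cosh2s\;e_+-\sinh2s\;e_-).
\end{equation}

\begin{lem}\label{lemeta}
The $1$-form $\displaystyle\eta=\frac{(\partial s)^2}{2\omega}+(\cosh2s-1)\,\overline\omega$ is closed on $S\setminus R$, and it is not exact.
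\end{lem}

\begin{proof}
In a local coordinate $\zeta$ with $\omega=d\zeta$, Hitchin's equation is $s_{\zeta\overline\zeta}=2\sinh2s$. This gives $d\eta=0$.

Near a point of $R$, the function $s\mp\log|x|$ is smooth. So $\eta^{1,0}=(1+O(|x|))\,dx/(16x^4)$, and $\eta^{0,1}$ is bounded. Suppose that $\eta=d\chi$. By Stokes' formula,
\[
\int_S\omega\wedge\eta=\lim_{\delta\to0}\sum_R\oint_{|x|=\delta}\chi\,\omega=-\lim_{\delta\to0}\sum_R\oint_{|x|=\delta}\tfrac23x^3\,\eta=-(4g-4)\frac{\pi i}{12}.
\]
Thus $\int_S(\cosh2s-1)|\omega|^2=\pi(g-1)/3$. But $e^{2s}|\omega|^2=e^{2\rho}|\alpha|^2$ and $e^{-2s}|\omega|^2=e^{-2\rho}|\beta|^2$, so $\int_S\cosh2s\,|\omega|^2=J(1)$. This contradicts \eqref{eq:energy}.
\end{proof}

\subsection{The surface}
We construct a surface $Y\supset S$, a submersion $p:Y\to C$ extending the cover, and a closed holomorphic $1$-form $\wt\omega$ on $Y$. Fix a small $\varepsilon>0$ and let $S_\varepsilon$ be the complement in $S$ of the discs $|x|\leq\varepsilon$. We use two kinds of charts.
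\begin{itemize}
\item For each point of $R$, an \emph{inner chart} is a neighbourhood of $\{w=x^2,\ |x|<2\varepsilon\}$ in $\CC^2$, with $p(w,x)=w$ and $\wt\omega=d(wx-x^3/3)$.
\item The \emph{outer chart} is a neighbourhood of $S_\varepsilon\times\{0\}$ in $S_\varepsilon\times\CC_t$, with $p$ induced by the first projection and $\wt\omega=\omega-d(\gamma t^2)$.
\end{itemize}
Near the part $\varepsilon<|x|<2\varepsilon$ of the parabola, let $\zeta$ be the square root of $w$ which is close to $x$, viewed as a point of $S$. One has
\[
wx-\tfrac13x^3=\tfrac23\zeta^3-\gamma(\zeta)\,t^2,\qquad\text{where}\quad t=(x-\zeta)\sqrt{\frac{x+2\zeta}{3\gamma(\zeta)}}.
\]
The square root exists near the annulus, because $\zeta/\gamma(\zeta)$ has even order at $\zeta=0$. The map $(w,x)\mapsto(\zeta,t)$ is thus a change of charts which respects $p$ and $\wt\omega$. Gluing gives a germ of surface along $S$, and we let $Y$ be a small tubular neighbourhood of $S$.

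The surface $Y$ is K\"ahler if it is small enough. Indeed, let $\kappa$ be a K\"ahler form on $C$. As $p^*\kappa$ has positive degree on $S$, there is a smooth function $\chi$ on $Y$ such that $p^*\kappa+i\partial\overline\partial\chi$ is positive on $TS$. Adding a large multiple of $i\partial\overline\partial\|1_S\|^2$, where $1_S$ is the canonical section of $\cO_Y(S)$, makes this form positive near $S$.

\subsection{The Higgs complex}
Let $\Lambda$ be a unitary flat line bundle on $Y$, to be chosen below. Put
\[
E=p^*E_C\otimes\Lambda,\qquad\theta=p^*\theta_C-\wt\omega .
\]
This is a harmonic bundle, since $\wt\omega$ is closed and holomorphic.

Write $E_C=p_*A$, where $A$ is the spectral line bundle on $S$, of degree $2g-2$. Let $\varpi:\wt Y=S\times_CY\to Y$ be the induced double cover, which is a smooth surface, and let $\wt A$ be the pull-back of $A$ tensored with $\varpi^*\Lambda$. Then $(\Omega_Y^\bullet\otimes E,\theta)$ is the direct image of the Koszul complex of the section $\sigma=\omega-\wt\omega$ of $\varpi^*\Omega^1_Y$, tensored with $\wt A$.

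Over an inner chart, $\wt Y$ has coordinates $(\zeta,x)$ with $w=\zeta^2$, and
\[
\sigma=(\zeta-x)\bigl(dw-(\zeta+x)\,dx\bigr).
\]
Over the outer chart, put $y=\gamma^{1/2}t$. Then $\sigma=2y\,dy$ on one sheet, and $\sigma=-2\omega+2y\,dy$ does not vanish on the other. So $\sigma$ vanishes exactly on the diagonal copy $\wt S$ of $S$, and it embeds $\cO(\wt S)$ as a subbundle of $\varpi^*\Omega_Y^1$. Therefore the Higgs complex is exact outside $S$, and its first cohomology sheaves are
\[
\cH^0=0,\qquad\cH^1=\wt A(\wt S)|_{\wt S}.
\]

The formulas for $\sigma$ identify $\cO(\wt S)|_{\wt S}$ with the conormal bundle of $S$ in $Y$, so $\wt S^2=-S^2$. The divisor $\varpi^*S-\wt S$ meets $\wt S$ transversally at the points of $R$, so $S^2=\wt S^2+4g-4$. Hence $\wt S^2=2-2g$, and $\cH^1$ has degree zero. We choose $\Lambda$ so that $\cH^1\simeq\cO_S$. Then $\bH^1(Y,(\Omega_Y^\bullet\otimes E,\theta))=H^0(S,\cH^1)$ is spanned by a nowhere vanishing section.

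\subsection{End of the proof}
Recall that the $\cR$-module of a harmonic bundle has holomorphic structure $\overline\partial+z\theta^\dagger$ and $z$-connection $z\partial_h+\theta$. We work modulo $z^3$.

On $S_\varepsilon$ the eigenvalues $\pm\omega$ are distinct. So the $\cR$-module of $p^*E_C$ is the direct sum of two modules of rank one, which lift the eigenlines. The one belonging to $\omega$ has a smooth generator $e_++\lambda e_-$ with $\lambda\equiv0\bmod z$. By \eqref{eq:frame}, its stability under the $z$-connection means that
\[
z\,\partial s-\lambda\omega+z\,\partial\lambda=\lambda(\omega+z\lambda\,\partial s).
\]
Hence $\lambda\equiv z\,\partial s/(2\omega)\bmod z^2$. In this generator, the $z$-connection has the form $\omega+z^2(\partial s)^2/(2\omega)$, and the holomorphic structure has the form $z\cosh2s\;\overline\omega+O(z^2)$.

Let $\cA$ be the tensor product of this summand with the module of the harmonic line bundle $(\Lambda,-\omega)$. It has smooth local generators $\epsilon$, well defined up to constants of modulus one, in which the $z$-connection is $z\partial+z^2\eta^{1,0}$ and the holomorphic structure is $\overline\partial+z\eta^{0,1}+O(z^2)$.

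On the outer chart, $\cE/z^3\cE$ is accordingly the sum of two modules of rank one. One of them has a nowhere vanishing Higgs field, hence an exact de~Rham complex. The other is the pull-back of $\cA$, twisted by $e^{y^2/z}$. Locally along $S_\varepsilon$, the map $a\mapsto dy\wedge a$ is a morphism from $\DR\cA[-1]$ to the de~Rham complex of this second summand. It is a quasi-isomorphism modulo $z$, hence a quasi-isomorphism.

Suppose that the map in the theorem is not zero. Then the nowhere vanishing section of $\cH^1$ lifts to a section of $\cH^1\DR(\cE/z^3\cE)$. We obtain on $S_\varepsilon$ a horizontal generator of $\cA$, well defined up to the sign of $y$. Write it as $b\epsilon$ with $b=b_0+zb_1+z^2b_2$. It is holomorphic and horizontal, so
\[
db+z\,\eta\,b\equiv0\bmod z^2.
\]
Thus $b_0$ is a nonzero constant and $\eta=-d(b_1/b_0)$. The function $b_1/b_0$ is single-valued on $S_\varepsilon$, because $b$ is ambiguous only by constants independent of $z$. As $S_\varepsilon\hookrightarrow S\setminus R$ is a homotopy equivalence, $\eta$ is exact on $S\setminus R$. This contradicts lemma~\ref{lemeta}.\qed

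\section{Some remarks}

\subsection{Small values of $\tau$}
Let $X=Y\times\CC_t$ and $f=t$, and let $\cM$ be the module of the harmonic bundle $(E,\theta+d(t^2))$. Here $\crit(f,M)$ is empty, so theorem~\ref{th1} applies. For every $\tau$, the Higgs complex twisted by $\tau\,df$ is exact outside the projective curve $S\times\{\tau/2\}$. The map $a\mapsto dt\wedge a$ identifies $\DR_\tau(\cM/z^\ell\cM)$ along this curve with $\DR(\cE/z^\ell\cE)[-1]$. So the spectral sequence fails to degenerate whenever the curve lies in $W$. The condition $|\tau|\geq\tau_0$ therefore cannot be replaced by the projectivity of the support of the cohomology.

\subsection{A question}
Suppose that the support of $M_0$ in $T^*X$ is conic, as it is for a harmonic bundle with nilpotent Higgs field. The cohomology of the complex in \eqref{eq:dim} is then supported on $Z$ for every $\tau\neq0$. Does theorem~\ref{th1} hold for all such $\tau$? It does for mixed Hodge modules, but our argument does not decide the general case.

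\end{document}
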